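\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fourier}{\mathfrak{Fourier}}
\newcommand{\Koszul}{\mathbf{Koszul}}
\newcommand{\uRR}{\underline{\mathrm{RR}}}
\newcommand{\oRR}{\overline{\mathrm{RR}}}
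\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\pr}{\mathrm{pr}}

\title[Koszul duality, Fourier transform and Riemann--Roch]
{Koszul duality, Fourier transform and Riemann--Roch for an arbitrary map of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mirkovi\'c and Riche proved, under an injectivity hypothesis, that the Riemann--Roch map takes
linear Koszul duality to the Fourier transform for convolution algebras. We remove the
hypothesis, and show that it fails in simple examples. We also extend the theorem to every
equivariant map of vector bundles over a possibly singular, non-proper base, lift it from
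Borel--Moore homology to Chow groups, and prove it for all higher $K$-groups of coherent sheaves.
The proof shows that Koszul duality and the Fourier transform are given by the same explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Throughout, $G$ is a linear algebraic group and $\Gamma=G\times\Gm$.

\subsection{The theorem of Mirkovi\'c and Riche}\label{ss:MR}
Let $G$ be connected reductive, $X$ a smooth proper $G$-variety, $V$ a $G$-module, and
$F_1,F_2\subset V\times X$ two $G$-stable subbundles, of ranks $r_1,r_2$.
Mirkovi\'c and Riche \cite{MR} consider the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\sG_0(F_1\times_VF_2)&\xrightarrow{\ \mathbf i\circ\mathbf D\circ\Koszul\ }&
\sG_0(F_1^\perp\times_{V^*}F_2^\perp)\\[4pt]
{\scriptstyle\uRR}\big\downarrow&&\big\downarrow{\scriptstyle\oRR}\\[4pt]
\widehat\sH(F_1\times_VF_2)&\xrightarrow{\quad\ \Fourier\ \quad}&
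\widehat\sH(F_1^\perp\times_{V^*}F_2^\perp).
\end{array}
\end{equation}
Here $\sG_0$ is the Grothendieck group of $\Gamma$-equivariant coherent sheaves, and $\widehat\sH$ is
completed $\Gamma$-equivariant Borel--Moore homology. The map $\Koszul$ is linear Koszul duality
\cite{MR2,MR3}, $\mathbf D$ is Grothendieck--Serre duality, and $\mathbf i$ changes the sign of the
part of odd $\Gm$-weight. The map $\Fourier$ is induced by the Fourier--Sato transform, as in
\cite{EM}. The vertical arrows are Riemann--Roch maps twisted by Todd classes. We recall the
definitions in Sections \ref{s:koszul}--\ref{s:A}, and fix an orientation convention in
Remark~\ref{rem:sign}.

The main theorem of \cite{MR} (Theorem 1.9.1) says that \eqref{eq:square} commutes
\emph{provided that}
\begin{equation}\label{eq:inj}
\sH(F_1^\perp\times_{V^*}F_2^\perp)\longrightarrow\sH(F_1^\perp\times X)\quad\text{is injective.}
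\end{equation}
The authors remark that this assumption is probably not needed. Our first result confirms this.

\begin{mainthm}\label{thm:A}
The square \eqref{eq:square} commutes for all $F_1,F_2$. Moreover, $\Fourier$ lifts to an
isomorphism of rational equivariant Chow groups, and the square already commutes with Chow groups
in the bottom row. If $X$ is projective, it commutes for every $n\ge0$ with the higher groups
$\sG_n$ in the top row and the higher Chow groups $\widehat\CH(-,n)$ in the bottom row.
\end{mainthm}

In Section \ref{s:inj} we compute the kernel of the map in \eqref{eq:inj}. It can be nonzero
already when $X=\PP^1$, $\dim V=3$ and $F_1=F_2$.

\subsection{The general theorem}
Let $S$ be a separated $G$-scheme of finite type, on which $\Gm$ acts trivially. Assume one of the
following:
\begin{itemize}
\item[(Q)] $S$ has a $G$-linearised ample line bundle;
\item[(S)] $G$ is connected and $S$ is smooth.
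\end{itemize}
The main case is (Q). It allows $S$ to be singular, non-reduced and non-proper, and $G$ to be
disconnected and non-reductive. Case (S) is included to cover non-projective $X$ in
Theorem~\ref{thm:A}.

Let $\phi\colon A\to B$ be any map of $G$-equivariant vector bundles on $S$, of ranks $a$ and $b$.
We identify bundles with their total spaces and omit pullbacks of bundles from the notation. Put
\[
Z=\phi^{-1}(0)\subset A,\qquad Z^\vee=(\phi^\vee)^{-1}(0)\subset B^\vee .
\]
As in \cite{MR}, $t\in\Gm$ acts on the fibres of $A$ and $B$ by $t^{-2}$, hence on the duals by
$t^2$. Let $h$ be one of three $\Gamma$-equivariant theories:
\begin{itemize}
\item $\sG=\bigoplus_n\sG_n$, the higher $K$-theory of equivariant coherent sheaves;
\item $\CH=\bigoplus_{i,n}\CH_i(-,n)$, the equivariant higher Chow groups with rational coefficients;
\item $\sH=\bigoplus_i\sH_i$, equivariant Borel--Moore homology with complex coefficients.
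\end{itemize}
A hat means that the sum over $i$ is replaced by a product. For a vector bundle $N$ we write
$\pi_N$ for its projection, and we put
\[
\eps(N)=(-1)^{\rk N}[\det N]^{-1}\ \text{ for }h=\sG,\qquad
\eps(N)=(-1)^{\rk N}\ \text{ for }h=\CH,\ \sH .
\]

A \emph{linear family} is a pair $(Y,K)$. Here $f\colon Y\to S$ is a closed $G$-subscheme of the
projectivisation of a $G$-equivariant vector bundle on $S$, and $K\subset f^*A$ is a $G$-stable
subbundle with $\phi(K)=0$. There is then a proper map $j\colon K\to Z$. Also, $\phi^\vee$
defines a section $s$ of $(A/K)^\vee$ over $Y\times_SB^\vee$, with zero scheme $Y\times_SZ^\vee$.
Let $s^!$ be its refined Gysin map, and define
\[
\alpha_K=j_*\pi_K^*\colon h(Y)\to h(Z),\qquad
\beta_K=f_*\,s^!\,\pi_{B^\vee}^*\colon h(Y)\to h(Z^\vee).
\]

\begin{mainthm}\label{thm:B}\leavevmode
\begin{enumerate}
\item There is a unique homomorphism $\Phi_h\colon h(Z)\to h(Z^\vee)$ such that
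\begin{equation}\label{eq:Phi}
\Phi_h\bigl(\alpha_K(y)\bigr)=\beta_K\bigl(\eps(A/K)\,y\bigr)
\end{equation}
for all linear families $(Y,K)$ and all $y\in h(Y)$. It is an isomorphism.
\item On every $\sG_n$, the map $\Phi_\sG$ is linear Koszul duality followed by
Grothendieck--Serre duality and $\mathbf i$ (Proposition \ref{prop:koszul}).
\item The map $\Phi_\sH$ is the topological Fourier isomorphism (Propositions \ref{prop:top} and
\ref{prop:FS}). The cycle map $\CH(-,0)\to\sH$ takes $\Phi_\CH$ to $\Phi_\sH$.
\item Let $\tau\colon\sG_n\to\widehat\CH(-,n)$ be the Riemann--Roch map. Then
\begin{equation}\label{eq:RR}
\tau\circ\Phi_\sG=\frac{\td(B^\vee)}{\td(A)}\cdot\Phi_\CH\circ\tau .
\end{equation}
This holds for all $n\ge0$ in case \textup{(Q)}, and for $n=0$ in case \textup{(S)}.
\end{enumerate}
\end{mainthm}

Theorem \ref{thm:A} comes from the case $S=X\times X$, $A=F_1\times F_2$, $B=V\times S$.

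\subsection{Other work, and the method}
Khan \cite[Cor.~1.33]{Kh} constructed a Fourier isomorphism in $\Gm$-equivariant Borel--Moore
homology for arbitrary derived vector bundles; see \cite{FK,Zh} for motivic Fourier transforms. In
the introduction to \cite{Kh} he records the expectation that, for two-term complexes over a
quasi-smooth base, this isomorphism decategorifies linear Koszul duality. Theorem~\ref{thm:B} is a
precise statement of this kind, with no restriction on the singularities of the base. We construct
our Fourier isomorphism directly and do not compare it with Khan's.

P\u adurariu and Toda \cite[\S7]{PT} proved that the Koszul equivalence with matrix factorisations
is compatible with cohomological dimensional reduction. Their result concerns topological
$K$-theory and a smooth ambient quotient stack; see also \cite{Sh}. Kiem and Li \cite{KL} proved a
related Riemann--Roch theorem for cosection localisation, at the level of Grothendieck groups; see
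also \cite{OS}. To our knowledge, Theorem~\ref{thm:A}, the description \eqref{eq:Phi} of the two
dualities, and formula \eqref{eq:RR} in this generality are new.

The proof in \cite{MR} maps the target of \eqref{eq:square} to the homology of a vector bundle, and
so needs injectivity. We work with generators of the source instead. Because of the $\Gm$-action,
$h(Z)$ is generated by classes from the zero section and from the tautological line bundle on the
projectivisation of $Z$ (Lemma~\ref{lem:pres}). Both dualities can be computed on these classes.
Defining a map after such a blow-up is in the spirit of \cite{KL}. The half-space argument in
\S\ref{ss:half} is the usual mechanism behind dimensional reduction \cite[Appendix~A]{Da}.

\section{Standard facts}\label{s:facts}

The groups $\CH(T)$ and $\sH(T)$ are defined on mixed spaces $(T\times U)/\Gamma$, where $U$ is a
large open subset of a representation on which $\Gamma$ acts freely. Under (Q) or (S), all the mixed
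spaces of schemes that we use are schemes \cite[Prop.~23]{EG1}.

Let $e(N)$ be the Euler class of a bundle $N$. It is $\sum_i(-1)^i[\Lambda^iN^\vee]$ for $\sG$, and
the top Chern class otherwise. Both $e$ and $\eps$ are multiplicative in short exact sequences, and
\begin{equation}\label{eq:eps}
e(N)=\eps(N)\,e(N^\vee).
\end{equation}
We use the following properties of $h$. See \cite{Th,CG} for $\sG$, and \cite{Fu,Bl,EG1,DJK} for
$\CH$ and $\sH$.

\begin{itemize}
\item[(H1)] There are proper pushforwards, smooth pullbacks and long exact localisation sequences.
They are compatible with one another and with characteristic classes. Each $\pi_N^*$ is an
isomorphism.
\item[(H2)] An invariant section $s$ of a bundle $N$ on $T$ has a Gysin map
$s^!\colon h(T)\to h(s^{-1}(0))$. For $\sG$ it is the tensor product with the Koszul complex
$\Kos(s)=\Lambda^\bullet N^\vee$. Otherwise it is the cap product with the pullback along $s$ of the
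Thom class of $N$. It commutes with all the operations in (H1).

If $s$ lies in a subbundle $N'$, then $s^!_N=e(N/N')\,s^!_{N'}$.

If $s\colon C\to N$ is a surjection of bundles with kernel $i\colon C'\hookrightarrow C$, viewed as
a section of $N$ over $C$, then $s^!\pi_C^*=\pi_{C'}^*$ and $i_*\pi_{C'}^*=\pi_C^*\,e(N)$.
\item[(H3)] Suppose $\Gm$ acts trivially on $T$, and let $h^G$ be the $G$-equivariant theory. Then
$h(T)=h^G(T)[v^{\pm1}]$ for $h=\sG$, and $h(T)=h^G(T)[u]$ otherwise. Here $v$ is the tautological
character of $\Gm$ and $u=c_1(v)$.
\end{itemize}

We use the Riemann--Roch theorem in the following form, stated first without group actions.
\begin{itemize}
\item[(R)] For $T$ closed in a smooth variety $M$ there is a Chern character with supports
$\ch^M_T\colon\sG_n(T)\to\CH(T,n)$. It satisfies $\ch^M_T([N]x)=\ch(N)\ch^M_T(x)$. It commutes with
the pullbacks with supports $g^*\colon h(T)\to h(g^{-1}T)$ along morphisms $g\colon M'\to M$ of smooth
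varieties. The map $\tau=\td(T_M)\ch_T^M$ does not depend on $M$, and commutes with projective
pushforward.
\end{itemize}
For quasi-projective schemes and all $n$ this is due to Gillet \cite[\S\S2--4]{Gi} and Bloch
\cite[\S\S7--9]{Bl}. For $n=0$ quasi-projectivity is not needed \cite[\S18.1, Thm.~18.3]{Fu}.

The equivariant $\tau$ is obtained by applying $\tau$ on mixed spaces and dividing by the Todd class
of $U/\Gamma$; see \cite{EG2,Kr}. Thus $\tau(\cO_M)=\td(T_M)[M]$ for smooth $M$, as in
\cite[\S1.7]{MR}. By (R),
\begin{equation}\label{eq:pull}
\tau(g^*x)=\td(T_{M'})\,\td(g^*T_M)^{-1}\,g^*\tau(x)\qquad\text{for }x\in\sG_n(T).
\end{equation}

\section{Construction of the transform}\label{s:Phi}

This section uses only (H1)--(H3). It therefore also applies over every locally closed
$G$-subscheme of $S$. For a linear family $(Y,K)$ put
\[
\gamma_K(y)=\beta_K\bigl(\eps(A/K)\,y\bigr).
\]
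We write $\alpha_{Y,K}$ and $\gamma_{Y,K}$ when $Y$ needs to be specified. The first lemma says that
$\alpha$ and $\gamma$ satisfy the same relations.

\begin{lem}\label{lem:rel}
Let $\delta$ stand for either $\alpha$ or $\gamma$.
\begin{enumerate}
\item[(a)] If $g\colon Y'\to Y$ is an equivariant $S$-morphism, then
$\delta_{Y',g^*K}=\delta_{Y,K}\circ g_*$.
\item[(b)] If $K'\subset K$ is a $G$-stable subbundle, then $\delta_{K'}(y)=\delta_K(e(K/K')\,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $g_*$ commutes with smooth pullbacks, Gysin maps and characteristic classes.
For $\alpha$, part (b) is the last formula in (H2).

The subbundle $(A/K)^\vee\subset(A/K')^\vee$ has quotient $(K/K')^\vee$. So (H2) gives
$\beta_{K'}(y)=\beta_K(e((K/K')^\vee)\,y)$. By \eqref{eq:eps},
\[
\gamma_{K'}(y)=\beta_K\bigl(e((K/K')^\vee)\,\eps(K/K')\,\eps(A/K)\,y\bigr)
=\gamma_K\bigl(e(K/K')\,y\bigr).\qedhere
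\]
\end{proof}

Let $\PP(A)$ be the bundle of lines in $A$. Let $P\subset\PP(A)$ be the zero scheme of the composite
$\cO(-1)\to A\to B$. Write $q\colon P\to S$ for the projection, and put $L=\cO(-1)|_P$. Then $(S,0)$
and $(P,L)$ are linear families. Every linear family of rank $0$ or $1$ is pulled back from one of
them.

\begin{lem}\label{lem:pres}
The following sequence is exact:
\[
0\longrightarrow h(P)\xrightarrow{\ (q_*,\,-e(L))\ }h(S)\oplus h(P)
\xrightarrow{\ \alpha_{S,0}+\alpha_{P,L}\ }h(Z)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The proper map $L\to Z$ sends the zero section $P$ to the zero section $S$. It restricts to an
isomorphism $L\smallsetminus P\cong Z\smallsetminus S$. Comparing the localisation sequences of
$P\subset L$ and $S\subset Z$ gives a long exact sequence
\[
\cdots\to h(P)\to h(S)\oplus h(L)\to h(Z)\to h(P)\to\cdots .
\]
Identify $h(L)$ with $h(P)$ by $\pi_L^*$. By (H2), the first two maps become those in the statement.
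It remains to show that $e(L)$ is injective on $h(P)$, since the connecting maps then vanish.

The group $\Gm$ acts trivially on $P$ and with weight $-2$ on $L$. Let $L_0$ be $L$ with the trivial
$\Gm$-action. In the notation of (H3), $e(L)$ is $1-v^2[L_0]^{-1}$ or $c_1(L_0)-2u$. In both cases the
leading coefficient is invertible, so $e(L)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
\emph{Definition and uniqueness.} By Lemma \ref{lem:rel},
\[
\gamma_{S,0}\circ q_*=\gamma_{P,0}=\gamma_{P,L}\circ e(L).
\]
So Lemma \ref{lem:pres} gives a unique $\Phi$ with $\Phi\alpha_{S,0}=\gamma_{S,0}$ and
$\Phi\alpha_{P,L}=\gamma_{P,L}$. By Lemma \ref{lem:rel}(a), formula \eqref{eq:Phi} holds whenever
$\rk K\le1$.

\emph{The formula in any rank.} Let $(Y,K)$ be a linear family and $y\in h(Y)$. Let
$q'\colon\PP(K)\to Y$ be the projection and $L'$ the tautological line bundle. Apply Lemmas
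\ref{lem:pres} and \ref{lem:rel} to the map $K\to0$ over $Y$ and to the class $\pi_K^*y$. Since
$\pi_K^*$ is injective, we get $y_0\in h(Y)$ and $y_1\in h(\PP(K))$ with
\[
y=e(K)\,y_0+q'_*\bigl(e(K/L')\,y_1\bigr).
\]
Now apply Lemma \ref{lem:rel} to $\phi$. For both $\delta=\alpha$ and $\delta=\gamma$ it gives
\[
\delta_{Y,K}(y)=\delta_{Y,0}(y_0)+\delta_{\PP(K),L'}(y_1).
\]
Hence \eqref{eq:Phi} follows from the case of rank at most $1$.

\emph{Bijectivity.} Let $S'\subset S$ be a closed $G$-subscheme. The formation of $(P,L)$ commutes
with restriction to $S'$ and to $S\smallsetminus S'$. The maps $\alpha$ and $\gamma$ of the families
$(S,0)$ and $(P,L)$ commute with the resulting localisation sequences. Over each of the three bases,
the two maps $\alpha$ are jointly surjective. It follows that $\Phi$ commutes with the localisation
sequences, including the boundary maps.

By the five lemma and noetherian induction, we may replace $S$ by its reduction and then by a
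nonempty $G$-stable open subset. We take the open set where $\phi$ has maximal rank. There
$K=\ker\phi$ is a subbundle, $Z=K$, and $s\colon B^\vee\to(A/K)^\vee$ is a surjection with kernel
$Z^\vee$. So $\alpha_K=\pi_K^*$ and $\beta_K=\pi_{Z^\vee}^*$ are isomorphisms. Since $\eps(A/K)$ is
invertible, \eqref{eq:Phi} shows that $\Phi$ is an isomorphism.
\end{proof}

We record three consequences of \eqref{eq:Phi} and the surjectivity in Lemma \ref{lem:pres}.
\begin{itemize}
\item $\Phi_h$ commutes with characteristic classes of $\Gamma$-equivariant bundles on $S$, because
$\alpha_K$ and $\gamma_K$ do.
\item $\Phi_\CH$ raises dimension by $b-a$, and $\Phi_\sH$ raises degree by $2(b-a)$. So both extend
to the completions.
\item The cycle map takes $\Phi_\CH$ to $\Phi_\sH$, because it commutes with $\alpha_K$ and $\beta_K$
\cite[Ch.~19]{Fu}. This is the second assertion of Theorem \ref{thm:B}(3).
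\end{itemize}

\section{Riemann--Roch}\label{s:RR}

\begin{proof}[Proof of Theorem \ref{thm:B}(4)]
By Lemma \ref{lem:pres}, it suffices to check \eqref{eq:RR} on the classes $\alpha_K(y)$, where
$(Y,K)$ is $(S,0)$ or $(P,L)$. Put $N=A/K$. We claim that
\begin{equation}\label{eq:taugen}
\tau\alpha_K(y)=\alpha_K\bigl(\td(K)\,\tau y\bigr),\qquad
\tau\beta_K(y)=\beta_K\Bigl(\frac{\td(B^\vee)}{\td(N^\vee)}\,\tau y\Bigr).
\end{equation}

To see this, pass to mixed spaces. Then $Y$ is closed in a smooth variety $M$ to which $K$, $B^\vee$
and $N^\vee$ extend. In case (S), take the mixed space of $S$ or of $\PP(A)$. In case (Q), use
\cite[Lemma~18.2]{Fu}. The maps $\pi_K^*$ and $\pi_{B^\vee}^*$ are pullbacks with supports along the
projections of the extended bundles. By \eqref{eq:pull} they contribute the factors $\td(K)$ and
$\td(B^\vee)$.

Next, embed $Y\times_SB^\vee$ by the graph of $s$ in the total space of $B^\vee\oplus N^\vee$ over
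$M$. Then $s^!$ is the pullback with supports along the inclusion
$B^\vee\hookrightarrow B^\vee\oplus N^\vee$ of smooth varieties. By \eqref{eq:pull} it contributes
$\td(N^\vee)^{-1}$. Finally, $\tau$ commutes with $j_*$ and $f_*$. This proves \eqref{eq:taugen}.

For the $K$-theory class $\eps(N)$, the splitting principle gives
\begin{equation}\label{eq:cheps}
\ch\eps(N)=(-1)^{\rk N}e^{-c_1(N)}=(-1)^{\rk N}\,\frac{\td(N^\vee)}{\td(N)} .
\end{equation}
Using $\td(A)=\td(K)\td(N)$, we obtain
\begin{align*}
\tau\,\Phi_\sG\,\alpha_K(y)
&=\tau\beta_K\bigl(\eps(N)y\bigr)
=(-1)^{\rk N}\beta_K\Bigl(\frac{\td(B^\vee)}{\td(N)}\,\tau y\Bigr)\\
&=\frac{\td(B^\vee)}{\td(A)}\,\Phi_\CH\,\alpha_K\bigl(\td(K)\,\tau y\bigr)
=\frac{\td(B^\vee)}{\td(A)}\,\Phi_\CH\,\tau\,\alpha_K(y).\qedhere
\end{align*}
\end{proof}

\section{Koszul duality}\label{s:koszul}

We recall linear Koszul duality from \cite[\S1]{MR2}. Bidegrees are written as (cohomological
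degree, $\Gm$-weight), and $\langle m\rangle$ is the twist by $v^m$. Consider the dg-algebras
\[
\cT=\Sym(B^\vee\to A^\vee),\qquad \cS=\Sym(A\to B).
\]
Here $B^\vee,A^\vee,A,B$ have bidegrees $(-1,2)$, $(0,2)$, $(1,-2)$, $(2,-2)$. The differentials are
given by $\phi^\vee$ and $\phi$, up to a sign which will not matter.

Let $\Omega$ be a $G$-equivariant dualizing complex on $S$. Let $D_\Omega$ be the functor
$R\mathcal Hom_{\cO_S}(-,\Omega)$, applied in each weight. For a dg-module $M$ over $\cT$ put
\[
\kappa_\Omega(M)=\xi\bigl(\cS\otimes_{\cO_S}D_\Omega M\bigr).
\]
The differential of the tensor product is twisted by $\sum x_i^*\otimes x_i$, where $(x_i)$ is a
local basis of $B^\vee\oplus A^\vee$ and $(x_i^*)$ is the dual basis. The regrading $\xi$ moves
bidegree $(i,j)$ to $(i+j,j)$. Thus $\xi\cS$ is the Koszul algebra of the section $\phi^\vee$ over
$B^\vee$.

By \cite[\S1]{MR2}, $\kappa_\Omega$ is an anti-equivalence between the dg-modules with locally
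finitely generated cohomology over $\cT$ and over $\xi\cS$, and
\begin{equation}\label{eq:twist}
\kappa_\Omega(M\langle m\rangle)=\kappa_\Omega(M)[m]\langle-m\rangle .
\end{equation}
The $G$-equivariant functor is given by the same formula \cite{MR3}. Finite generation can be checked
after forgetting $G$.

Regard $\kappa_\Omega(M)$ as a complex on $B^\vee$ supported on $Z^\vee$, and put
$\widetilde D_\Omega=R\mathcal Hom_{\cO_{B^\vee}}(-,\pi_{B^\vee}^*\Omega)$. We obtain a covariant exact
functor of dg-categories
\[
\widetilde D_\Omega\,\kappa_\Omega\colon D^b\mathrm{Coh}^\Gamma(Z)\longrightarrow
D^b\mathrm{Coh}^\Gamma_{Z^\vee}(B^\vee).
\]
By d\'evissage it induces maps $\sG_n(Z)\to\sG_n(Z^\vee)$.

The element $-1\in\Gm$ acts trivially on $Z^\vee$. So the category of equivariant coherent sheaves on
$Z^\vee$ is the product of an even and an odd part. The operator $\mathbf i$ is $+1$ on the
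$K$-groups of the even part and $-1$ on those of the odd part.

\begin{prop}\label{prop:koszul}
For every $\Omega$ and every $n\ge0$, we have
$\mathbf i\,\widetilde D_\Omega\,\kappa_\Omega=\Phi_\sG$ on $\sG_n(Z)$.
\end{prop}

\begin{proof}
We verify \eqref{eq:Phi} for a linear family $(Y,K)$.

\emph{Step 1.} Grothendieck duality for $f\colon Y\to S$ and the projection formula give
\[
\kappa_\Omega\,Rf_*\cong Rf_*\,\kappa_{f^!\Omega},\qquad
\widetilde D_\Omega\,Rf_*\cong Rf_*\,\widetilde D_{f^!\Omega}.
\]
The first is the base change compatibility of \cite[\S3]{MR2}. Note that in each weight, the tensor
product defining $\kappa$ is a finite sum and the factors from $\cS$ are locally free. So we may
replace $(S,\Omega)$ by $(Y,f^!\Omega)$ and assume $Y=S$. Put $N=A/K$ and $c=\rk N$.

\emph{Step 2.} Let $\cE\in D^b\mathrm{Coh}^G(S)$, placed in weight $0$. The map $\alpha_K$ is induced by
the functor $\cE\mapsto M=\cE\otimes\Sym K^\vee$. On $M$, the generators $B^\vee$ of $\cT$ act by zero
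and the generators $A^\vee$ act through $K^\vee$. Hence
\[
\cS\otimes D_\Omega M=\bigl(\cS\otimes(\Sym K^\vee)^\vee\bigr)\otimes D_\Omega\cE ,
\]
where the twisting term is the canonical element of $K\otimes K^\vee$.

Since $\phi(K)=0$, there is a map of dg-modules over $\cS$
\begin{equation}\label{eq:qis}
\cS\otimes(\Sym K^\vee)^\vee\longrightarrow\Sym(N\to B).
\end{equation}
It divides the first factor by the ideal generated by $K$, and projects the second factor to weight
$0$. Filter $\Lambda A\subset\cS$ by the submodules $\Lambda^{\le p}A\cdot\Lambda K$. The differential
coming from $\phi$ lowers $p$, and the twisting term preserves the filtration. The $p$-th graded
piece of \eqref{eq:qis} is therefore the tensor product of $\Sym B\otimes\Lambda^pN$ with the
augmentation
\[
\Lambda K\otimes(\Sym K^\vee)^\vee\to\cO_S
\]
of the classical Koszul complex. So \eqref{eq:qis} is a quasi-isomorphism. In each weight both sides
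are bounded complexes of vector bundles, so it remains one after tensoring with $D_\Omega\cE$. After
regrading we get, naturally in $\cE$,
\[
\kappa_\Omega(M)\cong\Kos(s)\otimes\pi_{B^\vee}^*D_\Omega\cE .
\]

\emph{Step 3.} The dual of $\Kos(s)=\Lambda^\bullet N$ is $\Kos(s)\otimes(\det N)^{-1}[-c]$. By
biduality,
\[
\widetilde D_\Omega\,\kappa_\Omega(M)\cong
\Kos(s)\otimes\pi_{B^\vee}^*\bigl(\cE\otimes(\det N)^{-1}\bigr)[-c].
\]
This is an equivalence of exact functors of $\cE$. On $K$-groups the right side induces
$y\mapsto\beta_K(\eps(N)y)$, and it lies in the even part. So \eqref{eq:Phi} holds for $y$ of weight
$0$.

By \eqref{eq:twist}, replacing $y$ by $v^my$ multiplies $\widetilde D_\Omega\kappa_\Omega\alpha_K(y)$ by
$(-v)^m$. The operator $\mathbf i$ removes the sign. By (H3), formula \eqref{eq:Phi} holds for all $y$.
\end{proof}

\section{The Fourier transform}\label{s:fourier}

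\subsection{An arbitrary map of bundles}\label{ss:half}
The Fourier--Sato transform is defined by the closed set $\{\operatorname{Re}\langle\,,\rangle\le0\}$.
For a map $\phi$ the corresponding set is
\[
Q=\{(x,\eta)\in A\times_SB^\vee:\ \operatorname{Re}\langle\phi x,\eta\rangle\le0\}.
\]
It is $\Gamma$-stable, and it contains the closed subsets
\[
i\colon Z\times_SB^\vee\hookrightarrow Q,\qquad i'\colon A\times_SZ^\vee\hookrightarrow Q .
\]
The complement of the first is a bundle of closed half-spaces over $A\smallsetminus Z$, so its
Borel--Moore homology vanishes. Hence $i_*$ is an isomorphism, and by symmetry so is $i'_*$. The
\emph{topological Fourier isomorphism} is
\[
\fF_\phi=(i'_*\pi_A^*)^{-1}\,i_*\pi_{B^\vee}^*\colon\ \sH(Z)\xrightarrow{\ \sim\ }\sH(Z^\vee).
\]

\begin{prop}\label{prop:top}
We have $\fF_\phi=\Phi_\sH$.
\end{prop}

\begin{proof}
Let $(Y,K)$ be a linear family, and put $N=A/K$ and $c=\rk N$. Let $Q_N\subset N\times_YN^\vee$ be the
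set where $\operatorname{Re}\langle z,\zeta\rangle\le0$. The Thom classes of $N$ and $N^\vee$ pull back
to equivariant classes $\theta$ and $\theta'$ of degree $2c$ on $N\times_YN^\vee$. We regard both as
classes with supports in $Q_N$, and we claim that $\theta=(-1)^c\theta'$.

On a fibre, in dual coordinates,
\[
4\operatorname{Re}\langle z,\zeta\rangle=|z+\bar\zeta|^2-|z-\bar\zeta|^2 .
\]
So the pair formed by the fibre and the complement of $Q_N$ retracts onto $(W,W\smallsetminus0)$, where
$W=\{\zeta=\bar z\}\cong\mathbb R^{2c}$. Hence a class of degree $2c$ with supports in $Q_N$ is
determined by its restrictions to these pairs. On $W$, the classes $\theta$ and $\theta'$ are the
orientation classes given by the coordinates $z$ and $\bar z$. They differ by $(-1)^c$, as claimed.

Pull this identity back along the map
\[
Y\times_SA\times_SB^\vee\to N\times_YN^\vee,\qquad(x,\eta)\mapsto(x\bmod K,\ s(\eta)).
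\]
The preimage of $Q_N$ is $Y\times_SQ$. Cap with the pullback of $y\in\sH(Y)$ and push forward to $Q$.
By (H2) the result is
\[
i_*\pi_{B^\vee}^*\alpha_K(y)=(-1)^c\,i'_*\pi_A^*\beta_K(y).
\]
This is \eqref{eq:Phi} for $\fF_\phi$.
\end{proof}

\subsection{The Fourier map of Mirkovi\'c and Riche}\label{ss:FS}
We return to the setting of \S\ref{ss:MR}, and take
\begin{equation}\label{eq:special}
S=X\times X,\qquad A=\pr_1^*F_1\oplus\pr_2^*F_2,\qquad B=V\times S,\qquad\phi(x_1,x_2)=x_1-x_2 .
\end{equation}
Then $Z=F_1\times_VF_2$ and $Z^\vee=F_1^\perp\times_{V^\vee}F_2^\perp$.

Our $V^\vee$ is called $V^\diamond$ in \cite{MR}. Their $V^*$ is obtained from it by the automorphism
$t\mapsto t^{-1}$ of $\Gm$, and both $\Koszul$ and $\Fourier$ end with transport along this
automorphism. This transport commutes with $\mathbf i$, $\mathbf D$ and $\oRR$. So we omit it from
both rows of \eqref{eq:square}.

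We recall the definition of $\Fourier$, in slightly greater generality. Let $Y$ be a proper $G$-scheme,
$K\subset V\times Y$ a $G$-stable subbundle of rank $k$, and $M$ a $\Gamma$-equivariant constructible
complex on $Y$. Let $p$ denote projections to $V$, and put
\[
\cP_K(M)=p_*(\C_K\otimes\pr_Y^*M).
\]
We use the same notation over $V^\vee$. Let $\fF$ be the Fourier--Sato transform from $V$ to $V^\vee$.
By base change, $\fF\cP_K(M)$ is obtained by pulling $M$ back to
\[
\{(x,\eta)\in K\times V^\vee:\ \operatorname{Re}\langle x,\eta\rangle\le0\}
\]
and taking the direct image with proper supports to $V^\vee$. Restrict to the closed subset
$K\times_YK^\perp$; over $Y\times V^\vee$, the nonempty fibres of its complement are closed
half-spaces. Then integrate along the fibres of $K$. As in \cite[Lemma~1.2.3]{MR}, this gives an
isomorphism
\begin{equation}\label{eq:FP}
\fF\,\cP_K(M)\cong\cP_{K^\perp}(M)[-2k].
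\end{equation}
It is natural in $M$. Restriction and integration along fibres commute with base change. So for a
proper map $g\colon Y'\to Y$, the isomorphism \eqref{eq:FP} is compatible with the identifications
$\cP_{g^*K}(M')=\cP_K(g_*M')$.

\begin{rem}\label{rem:sign}
The integration requires an orientation of the fibres of $K$, which \cite{MR} leaves implicit. We use
$(-1)^k$ times the complex orientation. With this choice \cite[Lemma~3.3.1]{MR} holds as stated; it is
the first formula of Lemma~\ref{lem:sign} below. With the complex orientation, $\Fourier$ would be
multiplied by $(-1)^{r_1-r_2}$, and this sign would have to be inserted in \eqref{eq:square}, both in
\cite{MR} and here. When $F_1=F_2$ the choice makes no difference.
\end{rem}

Write $\DD_T$ for the topological dualizing complex of $T$. We view elements of $\sH(T)$ as morphisms
$\C_T\to\DD_T$, and omit shifts where they play no role. There is a canonical isomorphism
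\[
\can\colon\sH(F_1\times_VF_2)\xrightarrow{\ \sim\ }\Ext^\bullet(p_*\C_{F_1},p_*\DD_{F_2})
=\Ext^\bullet\bigl(\cP_{F_1}(\C_X),\cP_{F_2}(\DD_X)\bigr);
\]
see \cite[\S1.3]{MR} and \cite[\S8.6]{CG}. It is the usual action of cohomological correspondences
\cite[Exp.~III, \S3]{SGA5}. That is, if $g\colon C\to F_1\times_VF_2$ is proper and $z\in\sH(C)$, then
\begin{equation}\label{eq:can}
\can(g_*z)=\bigl(p_*\C_{F_1}\to p_*\C_C\xrightarrow{\ z\ }p_*\DD_C\to p_*\DD_{F_2}\bigr),
\end{equation}
where the outer arrows are the adjunction maps. By definition,
$\Fourier=\can^{-1}\circ\fF\circ\can$, where \eqref{eq:FP} is used for $F_1$ and $F_2$.

For subbundles $K\subset K'$ with $c=\rk(K'/K)$, there are restriction and Gysin morphisms
\[
\res\colon\cP_{K'}(M)\to\cP_K(M),\qquad\gys\colon\cP_K(M)\to\cP_{K'}(M)[2c].
\]
The second uses the complex orientation of $K'/K$.

\begin{lem}\label{lem:sign}
Under \eqref{eq:FP} we have $\fF(\res)=\gys$ and $\fF(\gys)=(-1)^c\,\res$. The right sides refer to the
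inclusion $K'^\perp\subset K^\perp$.
\end{lem}

\begin{proof}
By the projection formula, it suffices to prove this for the fibrewise transform on $V\times Y$ and the
morphisms between $\C_K$ and $\C_{K'}$. The groups
\[
\Hom(\C_{K'^\perp},\C_{K^\perp}[2c])\quad\text{and}\quad\Hom(\C_{K^\perp},\C_{K'^\perp})
\]
are free of rank one over $H^0_\Gamma(Y)$, with generators $\gys$ and $\res$. Thus
$\fF(\res)=\lambda\,\gys$ and $\fF(\gys)=\mu\,\res$, for locally constant functions $\lambda,\mu$ on $Y$.
To compute them we may assume that $Y$ is a point and $G=1$.

Put $m=\dim V$ and $Q_V=\{\operatorname{Re}\langle x,\eta\rangle\le0\}\subset V\times V^\vee$. A
hermitian metric gives an antilinear isomorphism $\eta\mapsto\eta^\sharp$ from $V^\vee$ to $V$. The map
\[
\rho\colon Q_V\to V,\qquad(x,\eta)\mapsto x-\eta^\sharp
\]
is proper, since $|x-\eta^\sharp|^2\ge|x|^2+|\eta|^2$ on $Q_V$. Let $o\in H^{2m}_c(Q_V)$ be the pullback
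of the orientation class of $V$. Its restrictions define classes in $H_c^{2m}(V^\vee,\fF\C_{K'})$ and
$H^{2m}_c(V^\vee,\fF\C_K)$, and $\fF(\res)$ sends the first to the second.

On $K\times K^\perp$ the map $\rho$ is a real linear isomorphism. Its degree is $(-1)^{m-k}$ for the
complex orientations, hence $(-1)^m$ for our orientation of $K$. The same holds for $K'$. So under
\eqref{eq:FP} the two classes are $(-1)^m$ times the orientation classes of $K'^\perp$ and $K^\perp$.
The map $\gys$ also sends the first of these to the second. Hence $\lambda=1$.

Finally, $\res\circ\gys$ acts on $\C_K$ as $e(K'/K)=(-2u)^c$. Its transform is $\mu\,\gys\circ\res$,
which acts on $\C_{K^\perp}$ as $\mu\,e(K^\perp/K'^\perp)=\mu(2u)^c$. Since $\fF$ is $\C[u]$-linear,
$\mu=(-1)^c$.
\end{proof}

\begin{prop}\label{prop:FS}
In the situation \eqref{eq:special}, we have $\Fourier=(-1)^{r_1}\Phi_\sH$.
\end{prop}

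\begin{proof}
Let $(Y,K)$ be a linear family, with $f=(f_1,f_2)$ and $k=\rk K$. Put $K_i=f_i^*F_i$. The condition
$\phi(K)=0$ says that $K$ is a subbundle of $V\times Y$ contained in both $K_1$ and $K_2$, embedded
diagonally in $K_1\oplus K_2$. Since $\rk(A/K)=r_1+r_2-k$, we must show that
\begin{equation}\label{eq:goal}
\Fourier\bigl(\alpha_K(y)\bigr)=(-1)^{r_2-k}\beta_K(y)\qquad\text{for }y\in\sH(Y).
\end{equation}

Apply \eqref{eq:can} with $C=K$ and $z=\pi_K^*y$, and factor $K\to F_i$ through $K_i$. This expresses
$\can(\alpha_K(y))$ as the composite
\[
\cP_{F_1}(\C_X)\to\cP_{K_1}(\C_Y)\xrightarrow{\res}\cP_K(\C_Y)\xrightarrow{y}\cP_K(\DD_Y)
\xrightarrow{\gys}\cP_{K_2}(\DD_Y)\to\cP_{F_2}(\DD_X).
\]
The first arrow is $\cP_{F_1}$ applied to $\C_X\to f_{1*}\C_Y$. The last is $\cP_{F_2}$ applied to
$f_{2*}\DD_Y\to\DD_X$. By the naturality of \eqref{eq:FP} and Lemma~\ref{lem:sign}, the Fourier
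transform of this composite is $(-1)^{r_2-k}$ times
\begin{multline}\label{eq:chain}
\cP_{F_1^\perp}(\C_X)\to\cP_{K_1^\perp}(\C_Y)\xrightarrow{\gys}\cP_{K^\perp}(\C_Y)\\
\xrightarrow{y}\cP_{K^\perp}(\DD_Y)\xrightarrow{\res}\cP_{K_2^\perp}(\DD_Y)\to\cP_{F_2^\perp}(\DD_X).
\end{multline}

The three middle arrows are the direct image of a morphism $\C_{K_1^\perp}\to\DD_{K_2^\perp}$ of
complexes on $K^\perp$. Put $C=K_1^\perp\cap K_2^\perp=Y\times_SZ^\vee$. By adjunction, this morphism
factors as
\[
\C_{K_1^\perp}\to\C_C\xrightarrow{\ z\ }\DD_C\to\DD_{K_2^\perp}
\]
for a unique $z\in\sH(C)$. By \eqref{eq:can}, the composite \eqref{eq:chain} is $\can(f_*z)$.

Let $\theta_i$ be the Thom class of the subbundle $K_i^\perp\subset K^\perp$. The morphism
$\gys\colon\C_{K_1^\perp}\to\C_{K^\perp}$ is the class $\theta_1$. The morphism
$\res\colon\DD_{K^\perp}\to\DD_{K_2^\perp}$ is the cap product with $\theta_2$. Therefore
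\[
z=(\theta_1\cup\theta_2)\cap\pi_{K^\perp}^*y .
\]

On the other hand, there is an exact sequence
\[
0\to(K_1/K)^\vee\oplus(K_2/K)^\vee\to(A/K)^\vee\to K^\vee\to0 .
\]
The image of $s$ in $K^\vee$ is the surjection $V^\vee\times Y\to K^\vee$, with kernel $K^\perp$. On
$K^\perp$, the two components of $s$ are, up to sign, the surjections $K^\perp\to(K_i/K)^\vee$, with
kernels $K_i^\perp$. Thom classes of complex bundles are multiplicative and invariant under
multiplication by $-1$. So (H2) gives $s^!\pi_{B^\vee}^*y=z$. Hence $f_*z=\beta_K(y)$, which proves
\eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\section{Proof of Theorem \ref{thm:A}}\label{s:A}

We keep the notation \eqref{eq:special}, and write $F_i$ for $\pr_i^*F_i$. Case (S) applies. If $X$ is
projective, then case (Q) applies too, since $G$ is connected and $X$ is smooth. Put $d=\dim X$ and
$m=\dim V$.

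\emph{The top row.} By \cite[\S1.5]{MR}, the map $\Koszul$ is induced by $\kappa_\Omega$ with
$\Omega=\cO_X\boxtimes\omega_X[d]$. The identification of $Z^\vee$ with
$F_1^\perp\times_{V^\vee}F_2^\perp$ made there agrees with ours up to the scalar $-1$. This scalar is
the action of a central element of $\Gamma$, so it acts trivially on $\sG(Z^\vee)$.

By \cite[\S1.6]{MR}, $\mathbf D$ is duality on $F_1^\perp\times F_2^\perp$ with respect to
$\cO\boxtimes\omega_{F_2^\perp}[\dim F_2^\perp]$. We compare it with $\widetilde D_\Omega$. On
$\sG(Z^\vee)$, each of them is duality with respect to the $!$-restriction of its dualizing complex to
$Z^\vee$. Let $\omega^\bullet$ be the absolute dualizing complex of $Z^\vee$. We have
\[
\omega_{V^\vee\times S}=\omega_S\otimes\det V,\qquad\omega_{F_1^\perp}=\omega_X\otimes\det(V/F_1).
\]
So the two restrictions are
\begin{align*}
&\omega^\bullet\otimes\bigl(\pr_1^*\omega_X\otimes\det V\bigr)^{-1}[-d-m]
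&&\text{for }\widetilde D_\Omega,\\
&\omega^\bullet\otimes\bigl(\pr_1^*\omega_X\otimes\det(V/F_1)\bigr)^{-1}[-d-m+r_1]
&&\text{for }\mathbf D .
\end{align*}
The second is the first tensored with $\det F_1[r_1]$. Thus
$\mathbf D=\eps(F_1)^{-1}\widetilde D_\Omega$. Since $\det F_1$ has even weight,
Proposition~\ref{prop:koszul} gives
\[
\mathbf i\circ\mathbf D\circ\Koszul=\eps(F_1)^{-1}\,\Phi_\sG .
\]

\emph{The square.} Combine this with \eqref{eq:RR}, \eqref{eq:cheps} and the identity
$\td(V^\vee)=\td(F_1^\perp)\td(F_1^\vee)$. We get
\begin{align*}
\tau\circ\mathbf i\circ\mathbf D\circ\Koszul
&=(-1)^{r_1}\frac{\td(F_1)}{\td(F_1^\vee)}\cdot\frac{\td(V^\vee)}{\td(F_1)\td(F_2)}\cdot\Phi_\CH\circ\tau\\
&=(-1)^{r_1}\frac{\td(F_1^\perp)}{\td(F_2)}\cdot\Phi_\CH\circ\tau .
\end{align*}
The total space of a bundle $N$ on $X$ has Todd class $\td(N)\td(T_X)$. So the maps of
\cite[\S1.8]{MR}, before composing with the cycle map, are
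\[
\uRR=\frac{\tau}{\td(F_2)\,\td(\pr_2^*T_X)},\qquad
\oRR=\frac{\tau}{\td(F_1^\perp)\,\td(\pr_2^*T_X)} .
\]
Since $\Phi_\CH$ commutes with Todd classes of bundles on $S$, we conclude that
\[
\oRR\circ\mathbf i\circ\mathbf D\circ\Koszul=(-1)^{r_1}\Phi_\CH\circ\uRR .
\]
This holds on $\sG_0$, and on every $\sG_n$ if $X$ is projective. It is the Chow version of
\eqref{eq:square}, with bottom arrow the isomorphism $(-1)^{r_1}\Phi_\CH$. By Theorem \ref{thm:B}(3)
and Proposition \ref{prop:FS}, the cycle map takes this isomorphism to $\Fourier$. Hence
\eqref{eq:square} commutes. \qed

\section{The injectivity hypothesis}\label{s:inj}

\begin{prop}\label{prop:kernel}
For any $\phi\colon A\to B$ there is an isomorphism
\[
\ker\bigl(\sH(Z)\to\sH(A)\bigr)\cong\ker\bigl(\sH^G(P)\to\sH^G(\PP(A))\bigr).
\]
In particular, \eqref{eq:inj} holds if and only if the $G$-equivariant Borel--Moore homology of
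$\PP(F_1^\perp)\times_{\PP(V^*)}\PP(F_2^\perp)$ injects into that of $\PP(F_1^\perp)\times X$.
\end{prop}

\begin{proof}
The map $\sH(S)\to\sH(A)\cong\sH(S)$ is multiplication by $e(A)$. This is a polynomial in $u$ with
leading term $(-2u)^a$, so the map is injective. Hence $\sH(S)\to\sH(Z)$ is injective too, and the
localisation sequences of $S\subset Z$ and $S\subset A$ are short exact.

By the snake lemma, the kernel of $\sH(Z)\to\sH(A)$ is isomorphic to the kernel of
$\sH(Z\smallsetminus S)\to\sH(A\smallsetminus S)$. The group $\Gm/\{\pm1\}$ acts freely on these two
spaces, with quotients $P$ and $\PP(A)$. Since the coefficients are complex, the first assertion
follows. For the second, apply the first to the map $\pr_1^*F_1^\perp\to\pr_2^*F_2^\vee$ on $X\times X$.
\end{proof}

\begin{exa}
Let $G=1$ and $\dim V=3$. Let $\nu\colon X\to\PP(V^*)$ be the normalisation of an irreducible plane
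curve whose singularities are $\delta\ge1$ nodes. Define $F_1=F_2=F$ by $F^\perp=\nu^*\cO(-1)$. Then
$\PP(F^\perp)=X$, and $X\times_{\PP(V^*)}X$ is the disjoint union of the diagonal and $2\delta$ points.
By Proposition \ref{prop:kernel}, the map in \eqref{eq:inj} has a kernel of dimension $2\delta$. For a
nodal cubic, $X=\PP^1$. Theorem \ref{thm:A} applies to these convolution algebras, while the theorem
of \cite{MR} does not.
\end{exa}

\end{document}
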